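# A representation theorem for end spaces of connectoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowler and Reich introduced connectoids to unify the ends of graphs, digraphs, hypergraphs and finitary matroids. They asked whether every end space of a connectoid is the end space of a graph. We determine exactly which spaces are end spaces of connectoids: they are the ray spaces of special order trees, refined by an admissible system of *fringes*. The answer to their question is negative already for digraphs, and every increase in the edge size of hypergraphs produces new end spaces. The answer is positive for finitary matroids, and whenever the end space is Čech-complete or metrizable. We also prove a star–comb lemma for connectoids, answering their second question.

## 1. Introduction

A *connectoid* on a set $S$ is given by a family $\mathcal F$ of finite subsets of $S$ that contains $\emptyset$ and all singletons, and is closed under unions of two intersecting members. A set $C\subseteq S$ is *connected* if any two of its elements lie in a member of $\mathcal F$ contained in $C$. Examples are connectivity in graphs and in hypergraphs with finite edges, strong connectivity in digraphs, and connectivity in finitary matroids.

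Bowler and Reich [2] defined the end space $\Omega$ of a connectoid; we recall it in Section 2. It specialises to the usual end space of a graph, and to the Bürger–Melcher end space [4] of a digraph, without limit edges.

### Previous results

Diestel [6] asked which spaces are end spaces of graphs. Carmesin [5] proved that the ends of any graph are distinguished by a nested set of finite-order separations. Kurkofka and Pitz [11] proved that the end spaces of graphs are exactly the ray spaces of special order trees. Pitz [12] deduced a characterisation by subbases, and showed that these spaces are monotonically normal and have dense completely metrizable subspaces. Characterisations by games appear in [1, 8].

For connectoids, Bowler and Reich [2] proved that ends correspond to directions and that $\Omega$ is ultraparacompact. They identified $\Omega$ when there is a normal spanning tree, and characterised this case in [3]. They posed two problems [2, Section 8]:

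1. Is every end space of a connectoid homeomorphic to the end space of a graph?
2. Is there a star–comb lemma for connectoids?

Reich [13] settled the second for digraphs. To my knowledge, both have remained open in general.

### Fringed ray spaces

A *tree* is a partial order with a least element in which the predecessors of each node are well-ordered. All trees denoted by $T$ are *pruned*, that is, have no maximal nodes. A tree is *special* if it is a countable union of antichains.

A *ray* of $T$ is a nonempty down-closed chain without a maximum. For a ray $x$, let $\partial x$ be the set of minimal nodes of $T\setminus x$. A node of $\partial x$ that lies above all of $x$ is a *top* of $x$. The *cone* $[t]$ is the set of rays containing $t$, and $[D]=\bigcup_{t\in D}[t]$. The *ray space* $\mathcal R(T)$ is the set of rays, with the topology generated by the cones and their complements. A set $W$ *splits* a set $V$ if $V\cap W$ and $V\setminus W$ are both nonempty.

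**Definition.** A *fringe system* on $T$ is a family $\mathcal A=(x_i,A_i)_{i\in I}$, where $x_i$ is a ray and the *fringe* $A_i$ is a subset of $\partial x_i$. A *basic neighbourhood* of a ray $x$ is a set
$$[t]\setminus[D],$$
where $t\in x$ and $D$ consists of finitely many tops of $x$ together with finitely many fringes $A_i$ with $x_i=x$. The space $\mathcal R(T,\mathcal A)$ is the set of rays, where a set is open if it contains a basic neighbourhood of each of its points.

The system is *admissible* if $I$ can be partitioned into classes $I_0,I_1,\dots$ such that, for every $n$:

* **(A1)** Every ray lies in $[A_i]$ for only finitely many $i\in I_n$.
* **(A2)** For every ray $z$ and open $U\ni z$ there is an open $V\ni z$ that is split by no $[A_i]$ with $i\in I_n$ and $x_i\notin U$.

For $I=\emptyset$ this is the ray space $\mathcal R(T)$.

### Results

**Theorem A (representation).** *A nonempty space is homeomorphic to the end space of a connectoid if and only if it is homeomorphic to $\mathcal R(T,\mathcal A)$ for a special tree $T$ and an admissible fringe system $\mathcal A$.*

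The proof rests on a structure theorem. A *region* is a component of $S\setminus X$ for some finite set $X$.

**Theorem B (structure).** *For every connected connectoid with at least one end there are a special tree $T$ and regions $(K_t)_{t\in T}$ such that:*

1. *$K_s\supsetneq K_t$ if $s<t$, and $K_s\cap K_t=\emptyset$ if $s,t$ are incomparable;*
2. *the map $\eta\mapsto\{t:\eta\text{ lives in }K_t\}$ is a continuous bijection $\Omega\to\mathcal R(T)$.*

In particular, the ends of any connectoid are distinguished by a nested family of regions. The proof for graphs in [11] uses the fact that a region has a canonical separator, its neighbourhood. In a connectoid a region can have many disjoint minimal separators, so a different argument is needed.

The next two theorems answer the first problem.

**Theorem C.** *Let $\Omega$ be the end space of a connectoid.*

1. *There is a continuous bijection from $\Omega$ onto the end space of a graph.*
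2. *If $\Omega$ admits a perfect map onto a metrizable space, it is homeomorphic to the end space of a graph. This applies if $\Omega$ is metrizable or Čech-complete, and so if it is locally compact.*
3. *The end space of every finitary matroid is homeomorphic to the end space of a graph.*
4. *$\Omega$ is monotonically normal and has a dense completely metrizable subspace.*

For $k\ge2$ let $P_k=\omega_1^k\cup\{\infty\}$. The points of $\omega_1^k$ are isolated, and the sets $\{\infty\}\cup(\omega_1\setminus F)^k$ with $F$ finite form a local base at $\infty$.

**Theorem D.**

1. *$P_k$ is the end space of a hypergraph with edges of size at most $k+1$. It does not embed in the end space of any hypergraph with edges of size at most $k$.*
2. *$P_2$ is the end space of a digraph. The space $P_3$ does not embed in the end space of any digraph.*

So the classes of end spaces satisfy
$$\text{graphs}\subsetneq\text{digraphs}\subsetneq\text{connectoids}.$$
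The second problem is answered in Section 8.

## 2. Preliminaries

We use freely that a union of two intersecting connected sets is connected, and that every finite subset of a connected set $C$ lies in a finite connected subset of $C$. The maximal connected subsets of a set are its *components*, and they partition it.

A *necklace* is a union of finite connected sets $H_0,H_1,\dots$ such that $H_i\cap H_j\ne\emptyset$ exactly when $|i-j|\le1$. Ends are equivalence classes of necklaces. By [2, Theorem 1.1] we may identify an end $\varepsilon$ with a *direction*: a choice of a component $K(X,\varepsilon)$ of $S\setminus X$ for each finite $X$, such that $K(Y,\varepsilon)\subseteq K(X,\varepsilon)$ whenever $X\subseteq Y$. A necklace belongs to $\varepsilon$ if each $K(X,\varepsilon)$ contains all but finitely many of its elements. Each $K(X,\varepsilon)$ contains a necklace of $\varepsilon$ [2, Corollary 2.3].

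An end $\varepsilon$ *lives in* $W\subseteq S$ if some $K(X,\varepsilon)$ is contained in $W$. The sets in which an end lives form a proper filter containing all cofinite sets. For a region $K$, let $\Omega(K)$ be the set of ends living in $K$. These sets form a clopen base of $\Omega$.

If $K$ is a component of $S\setminus X$ with $X$ finite, we call $X$ a *separator* of $K$. A connected set that meets $K$ and avoids $X$ is contained in $K$. For finite $Y$, the components of $K\setminus Y$ are again regions.

Adding a new element, and declaring all sets containing it connected, does not change $\Omega$. So we may assume that $S$ is connected when convenient.

We need the following approximation theorem.

**Theorem 2.1** (Bowler and Reich). *Given a finite set $X_\varepsilon$ for every end $\varepsilon$, there is a family of pairwise disjoint regions, each contained in some $K(X_\varepsilon,\varepsilon)$, such that every end lives in one of them.*

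This is [2, Theorem 1.3], applied to each component of $S$. The regions are the components of the complement of a rayless normal tree. They are regions by [2, Proposition 6.1], and every end lives in one of them by [2, Theorem 5.2].

We first localise this result. The use of a maximal family of disjoint necklaces comes from [10] and [2, Lemma 6.7].

**Lemma 2.2.** *Let $W\subseteq S$ and let $\mathcal U$ be an open cover of $\Omega$. There is a family of pairwise disjoint regions $K\subseteq W$ such that every end living in $W$ lives in one of them, and each $\Omega(K)$ is nonempty and contained in a member of $\mathcal U$.*

*Proof.* Take a maximal family $\mathcal N$ of disjoint necklaces in $W$ whose ends do not live in $W$. Put $W'=W\setminus\bigcup\mathcal N$.

Let $L\subseteq W$ be a region with separator $X$. Each member of $\mathcal N$ meets $L$ finitely, and if it meets $L$ at all then it meets $X$. Hence $L\setminus W'$ is finite. So every end living in $W$ lives in $W'$. By maximality of $\mathcal N$, the end of each necklace in $W'$ lives in $W$, and hence in $W'$.

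For each end $\varepsilon'$ of the connectoid induced on $W'$, pick a necklace of $\varepsilon'$ and let $\varepsilon$ be its end in $S$. Choose $X$ such that $L=K(X,\varepsilon)\subseteq W'$ and $\Omega(L)$ lies in a member of $\mathcal U$. Then $L$ is also the component of $W'\setminus X$ in which $\varepsilon'$ lives.

Apply Theorem 2.1 in $W'$ to these sets $L$. Each resulting set $K$ is a component of $W'\setminus Y$, for some finite $Y$, and lies in some $L$. So $K$ is a component of $L\setminus Y$, and thus a region of $S$. An end living in $W$ has a necklace in $W'$. Almost all of this necklace lies in some $K$, so the end lives in $K$. Finally, discard those $K$ with $\Omega(K)=\emptyset$. ∎

For elements $b,c$ of a connected set $K$, a *$b$–$c$ separator in $K$* is a set meeting every connected subset of $K$ that contains $b$ and $c$.

**Lemma 2.3.**

1. *For each $k\in\mathbb N$ there are only finitely many minimal $b$–$c$ separators in $K$ of size $k$.*
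2. *If regions $K_0\supsetneq K_1\supsetneq\cdots$ have separators of the same size, then $\bigcap_n K_n=\emptyset$.*

*Proof.* Every infinite sequence of $k$-sets has an infinite subsequence forming a $\Delta$-system: any two of its terms intersect in the same set $R$. A finite set that avoids $R$ cannot meet infinitely many of these terms.

In (1), infinitely many minimal separators would give such a set $R$, which is not a separator by minimality. So some finite connected subset of $K\setminus R$ contains $b$ and $c$. It meets every term, a contradiction.

In (2), assume that the separators $X_n$ form a $\Delta$-system and that $c\in\bigcap_n K_n$. Take a finite connected subset of $K_0$ containing $c$ and an element of $K_0\setminus K_1$. It avoids $X_0\supseteq R$ and meets every $X_n$ with $n\ge1$, a contradiction. ∎

### Facts about fringed ray spaces

A ray not contained in a ray $z$ has exactly one node in $\partial z$. Let $U=[t]\setminus[D]$ be a basic neighbourhood of $z$. Then $U$ contains every ray $x$ with $t\in x\subseteq z$. For $a\in\partial z$, the cone $[a]$ lies in $U$ if $a>t$ and $a\notin D$, and is disjoint from $U$ otherwise.

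Cones are clopen in $\mathcal R(T,\mathcal A)$, so this space is Hausdorff and each $[A_i]$ is open. If (A2) holds, then $[A_i]$ is also closed. Indeed, its complement is a basic neighbourhood of $x_i$, and at any other point of the complement we apply (A2) with $x_i\notin U$. So for an admissible system the basic neighbourhoods are clopen and form local bases.

## 3. Proof of Theorem B

Fix open covers $\mathcal U_1,\mathcal U_2,\dots$ of $\Omega$. They matter only for Theorem C(2).

### Construction

We build $T$ level by level. The regions $K_t$ will satisfy Theorem B(1) and $\Omega(K_t)\ne\emptyset$. The root has region $S$. For a ray $x$, write $K_x=\bigcap_{t\in x}K_t$.

When a node $s$ is created, choose a separator $X_s$ of $K_s$ and an element $v_s\in K_s$. For every $t\le s$ choose a finite connected set $H(t,s)$ with
$$\{v_t,v_s\}\cup(X_s\cap K_t)\ \subseteq\ H(t,s)\ \subseteq\ K_t. \tag{3.1}$$
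By Lemma 2.3(2), only finitely many $t\le s$ have any given value of $|X_t|$. So we can list the sets $H(t,s)$, $t\le s$, as $H_s^0,H_s^1,\dots$, allowing repetitions.

*Successor step.* Let $u$ have height $\lambda+n$, where $\lambda$ is zero or a limit ordinal and $n\in\mathbb N$. Put
$$Y_u=\bigcup\{H_s^j:\ j\le n,\ s\le u,\ s\text{ has height at least }\lambda\}.$$
This set is finite and contains $v_u$. The successors of $u$ are given by the regions of Lemma 2.2 for $W=K_u\setminus Y_u$. We use the cover $\mathcal U_{n+1}$ if $\lambda=0$, and the trivial cover otherwise. Every end living in $K_u$ lives in the region of a successor, so $u$ has a successor.

*Limit step.* At a limit level $\lambda$, consider each ray $x$ of order type $\lambda$ constructed so far. Its tops are given by the regions of Lemma 2.2 for $W=K_x$ and the trivial cover. There may be none.

Regions strictly decrease along chains, so the construction stops. Property (1) is clear. The tree is special, because the map
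$$t\mapsto\bigl(|X_t|,\ |\{s<t:|X_s|=|X_t|\}|\bigr)\in\mathbb N^2$$
is injective on chains.

### The end of a ray

Let $x$ be a ray and $s\in x$. Then $x$ contains a node at every finite distance above $s$. So the definition of the sets $Y_u$ gives
$$H(t,s)\cap K_x=\emptyset\qquad\text{whenever }t\le s\in x. \tag{3.2}$$

For finite $X$, call $t\in x$ *$X$-high* if $X\cap K_t\subseteq K_x$. All sufficiently large $t\in x$ are $X$-high. If $t$ is $X$-high, then the sets $H(t,s)$ with $t\le s\in x$ all contain $v_t$, and they avoid $X$ by (3.2).

Hence one component of $S\setminus X$ contains $v_s$ for all large $s\in x$. These components form a direction $\varepsilon_x$, and
$$H(t,s)\subseteq K(X,\varepsilon_x)\qquad\text{if $t$ is $X$-high and }t\le s\in x. \tag{3.3}$$

The end $\varepsilon_x$ lives in $K_t$ for each $t\in x$. It does not live in $K_x$, since no $v_s$ with $s\in x$ lies there. A node outside $x$ either lies above all of $x$ or is incomparable with a node of $x$. Therefore
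$$\{t:\varepsilon_x\text{ lives in }K_t\}=x. \tag{3.4}$$

### Every end arises in this way

Let $\eta$ be an end and let $x=\{t:\eta\text{ lives in }K_t\}$. By the successor step, $x$ is a ray. Suppose that $\eta\ne\varepsilon_x$.

Choose a finite $X$ with $K(X,\eta)\ne K(X,\varepsilon_x)$, and an $X$-high node $t\in x$. Put
$$L=K(X\cup X_t,\eta)\subseteq K_t\cap K(X,\eta).$$
For $t\le s\in x$, (3.1) and (3.3) give $X_s\cap K_t\subseteq K(X,\varepsilon_x)$. So $L$ avoids $X_s$. Also $L$ meets $K_s$, because $\eta$ lives in both. Thus $L\subseteq K_s$.

It follows that $L\subseteq K_x$. By the limit step, $\eta$ lives in the region of a top of $x$, contrary to the definition of $x$. Hence $\eta=\varepsilon_x$.

Together with (3.4), this shows that the map in (2) is a bijection. It is continuous, since the preimage of $[t]$ is the clopen set $\Omega(K_t)$. ∎

## 4. Every end space is a fringed ray space

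Keep the notation of Section 3. Identify $x$ with $\varepsilon_x$, so that $[t]=\Omega(K_t)$. Fix a map $\rho:T\to\mathbb N$ that is injective on chains.

Let $I$ be the set of triples $i=(x,t,X)$, where $x$ is a ray, $t\in x$, and $X\subseteq K_x$ is finite and nonempty. Say that $i$ *cuts off* an element $b$ if $b\in K_t$ and $X$ is a minimal $v_t$–$b$ separator in $K_t$. We note:

**(4.1)** If $C\subseteq K_t\setminus X$ is connected, then $i$ cuts off either all elements of $C$ or none.

Indeed, each subset of $X$ separates $v_t$ in $K_t$ from all elements of $C$ or from none.

Define the fringe system $\mathcal A$ by $x_i=x$ and
$$A_i=\{a\in\partial x:\ a>t,\ K_a\cap X=\emptyset,\ i\text{ cuts off }v_a\}.$$

### The topologies agree

Let $t\in x$, let $X\subseteq K_x$ be finite, and let $L(t,X)$ be the component of $K_t\setminus X$ containing $v_t$. If $z$ is a ray with $t\in z\subseteq x$, then $t$ is $(X_t\cup X)$-high for $z$. So (3.3) gives:

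**(4.2)** Every ray $z$ with $t\in z\subseteq x$ lives in $L(t,X)$.

*Each $[A_i]$ is clopen in $\Omega$.* It is open as a union of cones. Let $i=(x,t,X)$ and $z\notin[A_i]$. A neighbourhood of $z$ disjoint from $[A_i]$ is:

* the complement of $[t]$, if $t\notin z$;
* the set $\Omega(L(t,X))$, if $t\in z\subseteq x$;
* the cone $[a]$ with $a\in z\cap\partial x$, if $z\not\subseteq x$.

Consequently all basic neighbourhoods are open in $\Omega$.

*Each set $\Omega(K(Y,x))$ contains a basic neighbourhood of $x$.* Choose a $Y$-high $t\in x$ and put $X=Y\cap K_t\subseteq K_x$. Then $L(t,X)\subseteq K(Y,x)$. Let
$$D=\{a\in\partial x:K_a\cap X\ne\emptyset\}\ \cup\bigcup_{\emptyset\ne X'\subseteq X}A_{(x,t,X')}.$$
The first set is finite, and consists of tops of $x$ because $X\subseteq K_x$. So $[t]\setminus[D]$ is a basic neighbourhood of $x$.

We show that each $z\in[t]\setminus[D]$ lives in $L(t,X)$. If $z\subseteq x$, this is (4.2). Otherwise $z$ contains a node $a\in\partial x\setminus D$ with $a>t$. Then $K_a$ avoids $X$, and no subset of $X$ is a minimal $v_t$–$v_a$ separator in $K_t$. Hence $X$ is not such a separator, and $K_a\subseteq L(t,X)$.

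Thus $\Omega=\mathcal R(T,\mathcal A)$. It remains to prove admissibility.

### The classes

For a fixed nonempty $X$, the rays $x$ with $X\subseteq K_x$ are initial segments of the countable chain $\{t:X\subseteq K_t\}$. Number them injectively by natural numbers $j(x,X)$. The *type* of $(x,t,X)$ is $(\rho(t),|X|,j(x,X))$.

**(4.3)** Each $b\in S$ is cut off by only finitely many triples of any given type.

To see this, note that the nodes $t$ with $b\in K_t$ form a chain, so the type determines $t$. Lemma 2.3(1) leaves finitely many choices of $X$. Then $X$ and the type determine $x$.

For $i=(x,t,X)$ choose $b_i\in X$. Let $m(i)$ be the number of triples of the same type as $i$ that cut off $b_i$. Partition $I$ into countably many classes according to the type and the value of $m$.

### Verification of (A1)

Suppose that a ray contains nodes $a_l\in A_{i_l}$ for distinct triples $i_0,i_1,\dots$ in one class. By (4.3), each node occurs only finitely often among the $a_l$. Passing to a subsequence, assume $a_0<a_1<\cdots$.

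For $k<l$ we have $a_k\in x_{i_l}$, and hence $b_{i_l}\in K_{a_k}$. By (4.1), $i_k$ cuts off $b_{i_l}$. So $m(i_l)\ge l$ for every $l$. This is impossible, as $m$ is constant on the class.

### Verification of (A2)

Fix a class, a ray $z$ and an open set $U\ni z$. We may assume that $U=[t_1]\setminus[D]$ is a basic neighbourhood of $z$. At most one node of $z$ has the $\rho$-value prescribed by the class; call it $t^*$ if it exists.

There is a region $L$ such that:

* $z\in\Omega(L)\subseteq U$;
* $L\subseteq K_{t^*}$, if $t^*$ exists;
* $L\cap K_u=\emptyset$ for every $u\in\partial z$ with $[u]\cap U=\emptyset$.

To find it, choose $Y$ with $\Omega(K(Y,z))\subseteq U$. If $u$ is as in the third condition and $K_u$ avoids $Y$, then $K_u$ is disjoint from $K(Y,z)$, since otherwise $\emptyset\ne[u]\subseteq U$. Only finitely many $u\in\partial z$ have $K_u\cap Y\ne\emptyset$. Add their separators and $X_{t^*}$ to $Y$, and let $L$ be the resulting region of $z$.

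We claim that only finitely many triples $i=(x,t,X)$ in the class satisfy $x\notin U$ and $[A_i]\cap\Omega(L)\ne\emptyset$. Fix $b\in L$. For such a triple, choose $a\in A_i$ with $[a]\cap\Omega(L)\neq\emptyset$.

*Case 1: $x\subseteq z$.* Since $x\notin U$, we have $t_1\notin x$. The node $a$ is comparable with $t_1$, and all its predecessors lie in $x$. So $a\le t_1$, and $z\in[A_i]$. By (A1), this happens for only finitely many $i$.

*Case 2: $x$ contains a node $u\in\partial z$.* Since $x\notin U$, the cone $[u]$ is disjoint from $U$. But $[t]\supseteq[a]$ meets $U$, so $t<u$. Hence $t\in z$, and $t=t^*$. As $X\subseteq K_x\subseteq K_u$, we have $L\subseteq K_t\setminus X$. The set $L\cup K_a$ is connected, so $i$ cuts off $b$ by (4.1). By (4.3), this happens for only finitely many $i$.

This proves the claim. The finitely many exceptional sets $[A_i]$ are clopen. So $\Omega(L)$ contains an open neighbourhood $V$ of $z$ that is split by none of them. This proves (A2), and one direction of Theorem A. ∎

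## 5. Every fringed ray space is an end space

Let $T$ be special and let $\mathcal A=(x_i,A_i)_{i\in I}$ be admissible. We construct a hypergraph with finite edges whose end space is $\mathcal R(T,\mathcal A)$. The use of an antichain partition to obtain finite separators goes back to Diestel and Leader [7].

### Vertices and ranks

Let $S$ be the disjoint union of $T$ and $I$. Extend the tree order to $S$ by making each $i\in I$ a maximal element whose set of predecessors is $x_i$. Choose a *rank* function $\rho:S\to\mathbb N$ that is injective on chains of $T$ and equals $n$ on $I_n$.

For $t\in T$ put $A_t=\{t\}$, so that $A_g$ is defined for every $g\in S$. Let
$$B_g=\{v\in S: v\ge a\text{ for some }a\in A_g\}.$$
For each $v\in S$, the nodes of $T$ that are at most $v$ lie on a ray. So (A1) gives:

**(5.1)** For each $n$, every ray meets only finitely many sets $A_g$ with $\rho(g)\le n$, and every $v\in S$ lies in only finitely many sets $B_g$ with $\rho(g)\le n$. Here sets are counted by their indices.

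We now trim the fringes. For $i\in I$, choose $t_i\in x_i$ above the finitely many nodes of $x_i$ that lie in some $A_g$ with $\rho(g)\le\rho(i)$. Simultaneously replace each $A_i$ by $\{a\in A_i:a>t_i\}$.

This changes neither the topology nor the validity of (A1). Condition (A2) also persists. If $V$ witnesses it for the old system, then each relevant old set $[A_i]$ that meets $V$ contains $z$. There are only finitely many of these, and their trimmed versions are clopen, so we can shrink $V$.

After trimming we have:

**(5.2)** If $g\in B_h$, and either $g\in T$ or $\rho(h)\le\rho(g)$, then $B_g\subseteq B_h$.

For $g\in T$ this holds because $B_h$ is up-closed. For $g\in I$, some node of $A_h$ lies in $x_g$. This node is at most $t_g$, and so lies below all of $A_g$.

### Edges

Let $s<w$ be nodes of $T$. An *$(s,w)$-sequence* is a sequence $g_1,\dots,g_k$ in $S$, with $k\ge1$, such that

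* $\rho(g_l)\le\rho(s)$ and $s\notin B_{g_l}$ for all $l$;
* $w\in B_{g_1}$, and $g_l\in B_{g_{l+1}}$ for $l<k$.

Let $e(s,w)$ consist of $s$, $w$ and all terms of all $(s,w)$-sequences. These sets are the edges of our hypergraph.

If $l<k$ and $B_{g_l}\subseteq B_{g_{l+1}}$, then $g_l$ can be omitted from the sequence. So (5.2) yields:

**(5.3)** In a shortest $(s,w)$-sequence with a given last term, the ranks strictly increase and all terms except possibly the last lie in $I$.

Such a sequence has length at most $\rho(s)+1$. By (5.1), every edge is finite.

**Lemma 5.1.**

1. *Every nonempty connected set has a least element.*
2. *For $g\in S$, let $Z_g$ be the finite set $\{g\}\cup\{s<g:\rho(s)<\rho(g)\}$. Then $B_g$ splits no component of $S\setminus Z_g$.*

*Proof.* We first observe:

$(*)$ If $s\le v\in B_g$ and $s\notin B_g$, then $s<g$.

Indeed, some $a\in A_g$ satisfies $a\le v$. It is comparable with $s$, so $s<a$. Either $a=g$, or $g\in I$ and $s\in x_g$. In both cases $s<g$.

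Induction along sequences using $(*)$ shows that $s$ is the least element of $e(s,w)$. In a tree, a union of two intersecting sets with least elements again has a least element. So any two elements of a connected set have a common lower bound in that set. Well-foundedness now gives (1).

For (2), suppose that $B_g$ splits $e(s,w)$. Since $B_g$ is up-closed, $s\notin B_g$, and $s<g$ by $(*)$. If $\rho(s)<\rho(g)$, then $s\in Z_g$. Otherwise $g$ is the last term of an $(s,w)$-sequence, so $g\in e(s,w)$. Thus every edge split by $B_g$ meets $Z_g$. ∎

The next lemma uses (A2) to show that finite sets do not separate too much.

**Lemma 5.2.** *For every ray $x$ and finite $Y\subseteq S$, there are $t\in x$ and an open set $V$ with $x\in V\subseteq[t]$ such that $e(t,w)\cap Y=\emptyset$ whenever $t<w\in z\in V$.*

*Proof.* Let $m$ bound the ranks in $Y$. Choose open neighbourhoods $V_0\supseteq\dots\supseteq V_m$ of $x$ as follows. Let $V_0$ be split by no $[A_g]$ with $g\in Y$. Using (A2), let $V_{j+1}$ be split by no $[A_i]$ with $i\in I$, $\rho(i)\le m$ and $x_i\notin V_j$.

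By (5.1), choose $t\in x$ strictly above all nodes of $x$ that lie in some $A_g$ with $\rho(g)\le m$. Then $\rho(t)>m$, so $t\notin Y$. Moreover,
$$\rho(g)\le m\ \text{ and }\ x\in[A_g]\quad\Longrightarrow\quad t\in B_g. \tag{5.4}$$
Put $V=V_m\cap[t]$.

Suppose that $t<w\in z\in V$ and $g\in e(t,w)\cap Y$. Then $g$ is the last term of a $(t,w)$-sequence; if $g=w$, the one-term sequence works. Take a shortest such sequence $g_1,\dots,g_k=g$. By (5.3), all its ranks are at most $m$, and $k\le m+1$. By (5.4), no $[A_{g_l}]$ contains $x$.

We show by induction that $[A_{g_l}]$ splits $V_{m-l+1}$. For $l=1$ this holds because $z\in[A_{g_1}]$. Suppose it holds for some $l<k$. Then $g_l\in I$ by (5.3), so the choice of $V_{m-l+1}$ forces $x_{g_l}\in V_{m-l}$. The relation $g_l\in B_{g_{l+1}}$ says that $x_{g_l}\in[A_{g_{l+1}}]$. Hence $[A_{g_{l+1}}]$ splits $V_{m-l}$.

So $[A_g]$ splits $V_{m-k+1}\subseteq V_0$, contrary to the choice of $V_0$. ∎

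### The homeomorphism

By Lemma 5.2, for every ray $x$ and finite $Y$, a final segment of $x$ lies in one component of $S\setminus Y$. These components define an end $\varepsilon_x$.

*The map $x\mapsto\varepsilon_x$ is continuous.* With $V$ as in Lemma 5.2, we have $K(Y,\varepsilon_z)=K(Y,\varepsilon_x)$ for all $z\in V$.

*It is an embedding.* If $x\in[A_g]$, then a final segment of $x$ lies in $B_g$. Otherwise $x$ avoids $B_g$. By Lemma 5.1(2), the component $K(Z_g,\varepsilon_x)$ therefore determines whether $x\in[A_g]$. The sets $[A_g]$ and their complements separate points and generate the topology of $\mathcal R(T,\mathcal A)$. So the map is injective and its inverse is continuous.

*It is surjective.* Given an end $\eta$, let $x=\{t\in T:\eta\text{ lives in }B_t\}$. This is a down-closed chain containing the root. For $t\in x$ and finite $Y$, put $K=K(Y\cup Z_t,\eta)$. By Lemma 5.1, $K\subseteq B_t\setminus\{t\}$ and $K$ has a least element $v$. As $K$ is infinite, $v\in T$. Then $K\subseteq B_v$, so
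$$t<v\in x\cap K(Y,\eta).$$
Hence $x$ is a ray, and every $K(Y,\eta)$ contains cofinally many of its nodes. So $\eta=\varepsilon_x$.

This completes the proof of Theorem A. ∎

## 6. Proof of Theorem C

We may assume that $\Omega\neq\emptyset$.

**(1)** This follows from Theorem B, since the ray space of a special tree is the end space of a graph [11, Theorem 1].

**(2)** Let $\pi:\Omega\to M$ be a perfect map onto a metric space. In Section 3, let $\mathcal U_n$ consist of the preimages of the open sets of diameter less than $1/n$. Regard $\mathcal R(T)$ as a coarser Hausdorff topology on $\Omega$. If $t$ has height $n\ge1$, then the image of $[t]$ under $\pi$ has diameter less than $1/n$. So $\pi$ is continuous on $\mathcal R(T)$ too.

Let an ultrafilter converge to $x$ in $\mathcal R(T)$. Its image under $\pi$ converges. Since $\pi$ is perfect, the ultrafilter converges in $\Omega$, and its limit must be $x$. So the two topologies agree.

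Finally, $\Omega$ is paracompact [2, Proposition 6.6]. By Frolík's theorem [9], every paracompact Čech-complete space admits a perfect map onto a metrizable space.

**(3)** Let $M$ be a connected finitary matroid with at least two elements, and let $C$ be a circuit through an element $e$. We claim that $C$ meets every component $K$ of $M\setminus e$.

Suppose not. Take $f\in K$ and a circuit $C'$ containing $e$ and $f$. Strong circuit elimination gives a circuit $C''$ with $f\in C''\subseteq(C\cup C')\setminus\{e\}$. Then $C''\subseteq K$, so $C''\subsetneq C'$, which is impossible.

So $M\setminus e$ has finitely many components. By induction, so does $M\setminus X$ for every finite $X$. The end space of $M$ is thus an inverse limit of finite discrete spaces, and is compact. The end space of an arbitrary finitary matroid is the topological sum of those of its components. It is locally compact, and (2) applies.

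**(4)** Write $\Omega=\mathcal R(T,\mathcal A)$, with $\rho$ and $A_g$ as in Section 5.

*Monotone normality.* We must assign to each open $U$ and $z\in U$ an open set $\mu(z,U)$ with $z\in\mu(z,U)\subseteq U$, such that $\mu(z,U)\cap\mu(x,U')\neq\emptyset$ implies $x\in U$ or $z\in U'$. Say that a basic neighbourhood has rank at most $n$ if the node, tops and fringes defining it do.

Choose a basic neighbourhood $B=[t]\setminus[D]\subseteq U$ of $z$, of rank at most $n$, say. By (A2), choose an open $V$ with $z\in V\subseteq B$ that is split by no $[A_i]$ with $i\in I$, $\rho(i)\le n$ and $x_i\notin B$. Shrink $V$ so that it lies in $[u]$ for each of the finitely many $u\in z$ of rank at most $n$. Put $\mu(z,U)=V$.

Suppose that $[u]$ splits $V$, where $\rho(u)\le n$ and $u$ is a node or a top of a ray $x$. Then $u\notin z$, so $u\ge a$ for some $a\in\partial z$. As $[a]$ meets $B$, we have $a>t$ and $[a]\subseteq B$. Either $a\in x$, or $a=u$ is a top of $x$ and $t\in x\subseteq z$. In both cases $x\in B$.

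So $V$ is split by no basic neighbourhood of rank at most $n$ of a ray outside $B$. Now let $V$ meet $\mu(x,U')$, defined using $B'$ and $n'$. By symmetry assume $n'\le n$. If $x\notin U$, then $B'$ does not split $V$, so $z\in B'\subseteq U'$.

*A dense completely metrizable subspace.* Call a node $t$ *$n$-decided* if $[t]$ is split by no $[A_g]$ with $\rho(g)\le n$. Every node has an $n$-decided node above it. Otherwise we find $t_0<t_1<\cdots$ and $g_0,g_1,\dots$ of rank at most $n$ such that $[A_{g_k}]$ splits $[t_k]$ and contains $[t_{k+1}]$. The $g_k$ are distinct, so a ray through all the $t_k$ violates (5.1).

Let $M_n$ be the antichain of minimal $n$-decided nodes. Then $G=\bigcap_n[M_n]$ meets every cone. For any $t_0\le t_1\le\cdots$ with $t_n\in M_n$, the set $\bigcap_n[t_n]$ consists of a single ray, and the cones $[t_n]$ form a local base at it. So $G$ is the inverse limit of the discrete spaces $M_n$, and is completely metrizable.

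If a basic neighbourhood of $x$ contains no cone, then it consists of initial segments of $x$, and the shortest of these is isolated. So every nonempty open set contains a cone or an isolated point. If $J$ is the set of isolated points, then $J\cup(G\setminus\overline J)$ is dense and completely metrizable. ∎

## 7. Proof of Theorem D

The space $P_2$ lies in the square of the one-point compactification of a discrete space of size $\aleph_1$. It was shown in [1, 8] that products of graph end spaces need not be graph end spaces.

### The constructions

Start with a complete graph on $\{1,\dots,k\}\times\omega_1$. For each $p\in\omega_1^k$, add a new one-way infinite path $R_p$ with first vertex $r_p$, and the hyperedge
$$e_p=\{r_p,(1,p_1),\dots,(k,p_k)\}.$$

After deleting a finite set $X$, one component contains the rest of the complete graph. It contains a tail of $R_p$ exactly when $X$ avoids $R_p\cup e_p$. Every other component lies in some $R_p$.

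So there is one isolated end for each $p$, and one further end $\infty$. Every neighbourhood of $\infty$ contains some set $(\omega_1\setminus F)^k$ with $F$ finite. Deleting $\{1,\dots,k\}\times F$ gives exactly the neighbourhood $\{\infty\}\cup(\omega_1\setminus F)^k$. Thus the end space is $P_k$.

For $k=2$, replace each two-element edge by two opposite arcs, and replace $e_p$ by the arcs $(1,p_1)\to r_p\to(2,p_2)$. After any finite deletion, the strong components are the components described above. So this digraph has end space $P_2$.

### The obstructions

Suppose that $P_k$ is a subspace of the end space of a connectoid. Write $\varepsilon$ for $\infty$ and $\eta_p$ for $p$. Let $J=\{1,\dots,k\}\times\omega_1$. To *thin* $J$ is to pass to a subset that still has uncountably many elements with each first coordinate. We use the following fact twice.

$(\Delta)$ Given finite sets $Z_j$ for $j\in J$, we can thin $J$ so that, for some finite $R$, the sets $Z_j\setminus R$ are pairwise disjoint.

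To prove it, apply the $\Delta$-system lemma for each first coordinate, and let $R$ be the union of the $k$ roots. Each element outside $R$ now lies in at most $k$ of the sets. A recursion of length $\omega_1$ finishes the selection.

For $j=(i,\alpha)$, choose a finite $X_j$ such that no $\eta_p$ with $p_i=\alpha$ lives in $K(X_j,\varepsilon)$. Apply $(\Delta)$ to these sets, and put $K=K(R,\varepsilon)$. The sets $Y_j=X_j\cap K$ are pairwise disjoint.

Choose a necklace $N\subseteq K$ of $\varepsilon$ and an element $b\in N$. Discard the countably many $j$ for which $Y_j$ meets $N$. Choose finite connected sets $F_j\subseteq K$ containing $Y_j\cup\{b\}$. Apply $(\Delta)$ to the $F_j$, and discard the finitely many $j$ for which $Y_j$ meets the resulting finite set. Now $F_j\cap Y_{j'}=\emptyset$ whenever $j\ne j'$.

Since $\Omega(K)$ is a neighbourhood of $\varepsilon$, there is $p$ such that $\eta_p$ lives in $K$ and $(i,p_i)\in J$ for every $i$. Abbreviate the index $(i,p_i)$ to $i$. Put $Y=Y_1\cup\dots\cup Y_k$, and let $L$ be the component of $K\setminus Y$ in which $\eta_p$ lives. Then:

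**(7.1)** For each $i$, no connected subset of $K\setminus Y_i$ contains $L\cup\{b\}$.

Otherwise its union with $N$ would be connected and avoid $X_i$. This would give $L\subseteq K(X_i,\varepsilon)$, contrary to the choice of $X_i$. In particular, $b\notin L$.

*Hypergraphs.* As $K$ is connected, some edge $e\subseteq K$ meets both $L$ and $K\setminus L$. It must meet some $Y_a$. If it missed some $Y_i$, then $L\cup e\cup F_a$ would violate (7.1). So $e$ meets the $k+1$ disjoint sets $L,Y_1,\dots,Y_k$, and $|e|\ge k+1$.

*Digraphs.* Within $K$, take a shortest directed path from $L$ to $Y\cup\{b\}$. For some $a$, it ends in $F_a$ and avoids every $Y_i$ with $i\ne a$. Similarly, a shortest directed path from $Y\cup\{b\}$ to $L$ starts in some $F_c$ and avoids every $Y_i$ with $i\ne c$.

The union of these paths with $L\cup F_a\cup F_c$ is strongly connected. It avoids $Y_i$ for each $i\notin\{a,c\}$. By (7.1), $k\le2$. ∎

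## 8. A star–comb lemma

The second problem of Bowler and Reich asks for a finite list of coarse connected structures, one of which is attached to any infinite set. Three structures suffice.

**Theorem E.** *Let $U$ be an infinite subset of a connected connectoid. Then some necklace contains infinitely many elements of $U$, or there are disjoint finite sets $B_0,B_1,\dots$ and elements $u_n\in B_n\cap U$, $n\ge1$, forming one of the following.*

* ***A star:*** *$B_0$ and all sets $B_0\cup B_n$ are connected, and every connected set containing two of the $u_n$ meets $B_0$.*
* ***A tower:*** *all sets $B_0\cup\dots\cup B_n$ are connected, and every connected set containing $u_m$ and $u_n$, with $m<n$, meets each of $B_0,\dots,B_n$.*

*Proof.* Suppose first that, for every finite $X$, the set $U$ meets only finitely many components of $S\setminus X$. The components containing infinitely many elements of $U$ then form an inverse system of nonempty finite sets. So there is an end $\varepsilon$ such that every $K(X,\varepsilon)$ meets $U$.

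Fix a necklace $N$ of $\varepsilon$. Recursively choose disjoint finite connected sets $F_n$, each meeting $N$ and containing an element $u_n\in U$. Every $K(X,\varepsilon)$ contains almost all of the $F_n$, and hence almost all of the $u_n$. By [2, Proposition 2.2], a countably infinite set with this property lies in a necklace.

Otherwise there are a finite $X$ and an infinite $U'\subseteq U\setminus X$ whose elements lie in distinct components of $S\setminus X$. Call a finite connected set $Y\supseteq X$ a *centre* if, for every finite $Z$ disjoint from $Y$, the component of $S\setminus Z$ containing $Y$ meets $U'\setminus Y$.

If there is a centre, call it $B_0$. Recursively choose a finite connected set $F\supseteq B_0$ that avoids $B_1\cup\dots\cup B_{n-1}$ and contains some $u_n\in U'\setminus B_0$. Put $B_n=F\setminus B_0$. This gives a star.

If there is no centre, start with any finite connected set $Y_0=B_0\supseteq X$. Given $Y_n$, there is a finite $Z_n$, disjoint from $Y_n$, that meets every connected set meeting both $Y_n$ and $U'\setminus Y_n$. Choose $u_{n+1}\in U'\setminus Y_n$ and a finite connected set $Y_{n+1}\supseteq Y_n\cup Z_n\cup\{u_{n+1}\}$. Put $B_{n+1}=Y_{n+1}\setminus Y_n$.

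A connected set containing $u_m$ and $u_n$, with $m<n$, meets $X\subseteq B_0$. It therefore meets $Z_i\subseteq B_{i+1}$ for each $i<n$. This gives a tower. ∎

None of the three outcomes can be omitted. A one-way infinite path has only the first, and an infinite star has only the second. The connectoid on $\mathbb N$ whose connected sets are the singletons and the initial segments has only the third.

One natural question is left open. Theorem D places the end spaces of digraphs strictly between those of graphs and those of connectoids, but we do not determine which admissible fringe systems they correspond to.
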